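# Distribution-free tests for regression errors without tail conditions, down to the sharp smoothness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khmaladze and Koul (2009) transformed the residual empirical process of a nonparametric regression into an asymptotic Brownian motion. They assumed a uniform linear expansion, finite Fisher information, and four further tail and regularity conditions. We remove all four and obtain a rate of convergence. To do so we construct a new transformation that is continuous in the supremum norm for every square-integrable score and discards only the nuisance direction. We then obtain the required expansion, for a corrected residual process, for every design in $[0,1]^d$ and every Hölder smoothness $s>d/4$. The standard result requires $s>3d/2$. For normal errors the threshold $d/4$ is sharp.

## 1. The problem and previous results

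Let $Y_i=m(X_i)+e_i$, $1\le i\le n$, where the errors are i.i.d. and independent of the covariates. We test the hypothesis that the errors have a given distribution function $F$. Let $F_n$ and $\hat F_n$ be the empirical distribution functions of the errors and of the residuals $\hat e_i=Y_i-\hat m_n(X_i)$. Put
$$v_n=\sqrt n(F_n-F),\qquad \hat v_n=\sqrt n(\hat F_n-F).$$
Throughout, $\|\cdot\|$ is the supremum norm, $B$ is a Brownian bridge and $W$ is a standard Brownian motion on $[0,1]$. The two basic assumptions are these.

**(I)** $F$ has an absolutely continuous density $f$, and $I_f=\int\psi^2dF<\infty$, where $\psi=-f'/f$.

**(E)** Under the hypothesis, $\hat v_n=v_n+R_nf+\xi_n$ for some random variables $R_n$, with $\|\xi_n\|=o_p(1)$.

### Brownian limits

Khmaladze and Koul [1, Theorem 4.1(ii)] apply the martingale transform of [2] to $\hat v_n$, obtaining a process $w_n$. Their theorem states that $w_n\circ F^{-1}\Rightarrow W$ on $[0,1]$ under (I), (E) and four more conditions:

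- their (4.1), a weighted bound on the right tail of $\hat v_n$, uniform in $n$;
- their (a), that $\psi\circ F^{-1}$ has locally bounded variation and is monotone near $1$;
- their (b) and (c), two growth conditions involving the tail mean and tail variance of $\psi$.

The extra conditions are imposed because the transform is not continuous in the supremum norm. For that transform they cannot all be dropped.

*Example.* Let $F$ be logistic, so that (I) and (a)–(c) hold. The formula in [1, Remark 4.1] gives
$$w_n(\infty)=n^{-1/2}\sum_i\big[1-6F(\hat e_i)-2\log(1-F(\hat e_i))\big].$$
If $\hat e_1=n$ and $\hat e_i=e_i$ for $i>1$, then (E) holds with $\|\xi_n\|\le n^{-1/2}$. Yet $w_n(\infty)=2\sqrt n+O_p(1)$.

Later work such as Chown, Bissantz and Dette [3] restricts the process to a half-line $(-\infty,x_0]$. Khmaladze's unitary transformations [4] are another route, but they act on an orthogonally projected process. Forming that projection from $\hat v_n$ requires $\int\psi\,d\hat v_n$. This functional is continuous in the supremum norm only when $\psi$ has bounded variation, which excludes the normal law. I know of no earlier transformation that gives a Brownian limit without loss of information under (I) and (E) alone.

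### The expansion

Müller, Schick and Wefelmeyer [5] prove (E) with $R_n=n^{-1/2}\sum e_i$; their theorem is restated in [6, Theorem 1]. They assume:

- Hölder smoothness $s>3d/2$ of $m$;
- a design density on $[0,1]^d$ bounded away from $0$ and $\infty$;
- an error moment of order greater than $4s/(2s-d)$;
- Hölder continuity of $f$ with exponent greater than $d/(2s-d)$.

The threshold $3d/2$ also appears in [3]. Sample-splitting arguments that need $\hat m_n$ to converge faster than $n^{-1/4}$ require $s>d/2$. For estimating the error *variance* at rate $n^{-1/2}$, the threshold is known to be $d/4$; see [7–10].

## 2. Results

Let $\mathbb B$ be the space of bounded functions $u$ on $[0,1]$ with $u(0)=0$, and let $\mathbb B_0=\{u\in\mathbb B:u(1)=0\}$. Let $H\subset\mathbb B$ be the Hilbert space of absolutely continuous functions with square-integrable derivative, with $\langle h,k\rangle=\int h'k'$. Put $H_0=H\cap\mathbb B_0$. Note that $\|h\|\le\|h\|_H$.

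For a bounded function $v$ on $\mathbb R$, we regard $v\circ F^{-1}$ as an element of $\mathbb B_0$ by giving it the value $0$ at both endpoints. Weak convergence is in the supremum norm, with outer probabilities where needed.

**Theorem 1.** *Assume (I). There is an explicit linear map $T:\mathbb B_0\to\mathbb B$, depending only on $F$, with the following properties. Let $\hat v_n$ be any bounded processes satisfying (E), and put $\tilde w_n=T(\hat v_n\circ F^{-1})$.*

1. *Under the hypothesis, $\tilde w_n\Rightarrow W$ on $[0,1]$.*

2. *There is an absolute constant $C$ such that, under the hypothesis, for all $n\ge2$ and $\varepsilon>0$,*
$$\sup_z\big|\mathbb P(\|\tilde w_n\|>z)-\mathbb P(\|W\|>z)\big|\le \mathbb P(\|\xi_n\|>\varepsilon)+C\Big(1+\log\frac{I_f}{\|f\|^2}\Big)\Big(\varepsilon+\frac{\log n}{\sqrt n}\Big).$$

3. *Suppose the errors have laws $F^{(n)}$ with*
$$\int\Big[\sqrt n\big(\sqrt{dF^{(n)}}-\sqrt{dF}\big)-\tfrac12\eta\sqrt{dF}\Big]^2\to0 .$$
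*Then $\tilde w_n\Rightarrow W+h_\eta$, where $h_\eta\in H$ is linear in $\eta$ and*
$$\|h_\eta\|_H^2=\int\eta^2dF-I_f^{-1}\Big(\int\eta\psi\,dF\Big)^2.$$

The last expression is the efficient information in the presence of an unknown location. So the transformation loses no local information.

Theorem 1 rests on the following result.

**Theorem 2.** *For every finite-dimensional subspace $N\subset H_0$ there is an explicit linear map $T:\mathbb B_0\to\mathbb B$ such that:*

1. *$T$ is bounded in the supremum norm and maps continuous functions to continuous functions;*
2. *$\ker T=N$;*
3. *$T$ maps $H_0\ominus N$ isometrically onto $H$, and $TB$ is a standard Brownian motion.*

*If $N$ is spanned by one function $g\neq0$, then*
$$\|T\|\le225\Big(7+6\log\frac{\|g\|_H^2}{4\|g\|^2}\Big).\tag{1}$$
*Moreover, let $W^\circ(t)=\int\ell_t'\,dB$ be any standard Brownian motion with all $\ell_t\in H_0\ominus N$. For every $\varepsilon>0$ there is a map $T_\varepsilon$ with properties 1–3 and $\mathbb E\|T_\varepsilon B-W^\circ\|<\varepsilon$.*

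The last assertion lets us approximate the local power of the Khmaladze–Koul test as closely as we wish (Section 4).

We next show when (E) can be achieved. Let $\Sigma(s,L)$ be the class of functions on $[0,1]^d$ whose partial derivatives up to order $r=\lceil s\rceil-1$ are bounded by $L$, and whose derivatives of order $r$ are $(s-r)$-Hölder with constant $L$.

**Theorem 3.** *Let $F$ have mean zero, finite variance and a uniformly continuous density. The process $v_n^*$ defined in (8) is computed from the data and $F$ only. Under the hypothesis, for every $s>d/4$ and $L<\infty$,*
$$\Big\|v_n^*-v_n-f\cdot n^{-1/2}\sum_i e_i\Big\|=o_p(1),$$
*uniformly over $m\in\Sigma(s,L)$ and over all designs $X_1,\dots,X_n\in[0,1]^d$.*

**Corollary.** *Let $F$ have mean zero and finite variance and satisfy (I). Let $\mathbb P(\|W\|>z_\alpha)=\alpha$. Reject when $\|T(v_n^*\circ F^{-1})\|>z_\alpha$. For every $s>d/4$ and $L<\infty$, this test has asymptotic level $\alpha$ and local power $\mathbb P(\|W+h_\eta\|>z_\alpha)$, uniformly over $\Sigma(s,L)$ and all designs.*

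For $F=N(0,1)$, the alternative $N(0,1+\theta/\sqrt n)$ has $\eta(x)=\theta(x^2-1)/2$. The limiting power in the corollary therefore tends to $1$ as $\theta\to\infty$. No test achieves this for $s\le d/4$.

**Theorem 4.** *Let $F=N(0,1)$ and let the $X_i$ be i.i.d. uniform on $[0,1]^d$. Let $\chi_n$ be tests satisfying, under the hypothesis,*
$$\limsup_n\sup_{m\in\Sigma(s,L)}\mathbb E_m\chi_n\le\alpha,$$
*either for some $s<d/4$ and some $L>0$, or for $s=d/4$ and all $L$. Then for every $\theta>0$, their asymptotic power against $m=0$ with $N(0,1+\theta/\sqrt n)$ errors is at most $\alpha$.*

**Scope.** Theorems 1–3 are the new contributions. Theorem 4 adapts the mixture argument used for variance estimation [7, 9] and is included to prove sharpness. We treat the process indexed by $t\in[0,1]$, on which the tests are based, and not the function-indexed version in [1, Theorem 4.1(i)]. The constants and tuning parameters are not optimized for finite samples.

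## 3. Proof of Theorem 2

The martingale transform forms recursive residuals [11] of the increments of a process, taken from left to right. We instead form recursive residuals of Faber–Schauder coefficients. The knots are chosen by the greedy interpolation rule of Ramer and of Douglas and Peucker [12], applied to the nuisance direction. This choice is what makes the resulting operator bounded.

### 3.1. Tents

For $0\le l<t<r\le1$, let $\Lambda$ be the tent function supported on $[l,r]$ with peak $\Lambda(t)=1$. Define
$$\kappa=\|\Lambda\|_H^2=\frac1{t-l}+\frac1{r-t}\ge4,\qquad c(u)=u(t)-\frac{r-t}{r-l}u(l)-\frac{t-l}{r-l}u(r),$$
and put $E=\Lambda/\sqrt\kappa$ and $Z(u)=\sqrt\kappa\,c(u)$. Direct calculation gives
$$|c(u)|\le2\|u\|,\qquad Z(u)E=c(u)\Lambda,\qquad Z(h)=\langle h,E\rangle\quad(h\in H).\tag{2}$$
In particular, $E$ is orthogonal to every $h\in H$ that is affine on $[l,r]$.

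For $0<\tau\le1$ write $\mathbb B^\tau=\{u\in\mathbb B_0:u(\tau)=0\}$.

### 3.2. Removing one direction

**Lemma 1.** *Let $0\ne g\in H_0$. There are $\tau\in(0,1)$ and a linear map $A:\mathbb B_0\to\mathbb B^\tau$ that preserves continuity, has kernel $\operatorname{span}(g)$, maps $H_0\ominus\operatorname{span}(g)$ isometrically onto $H\cap\mathbb B^\tau$, and satisfies*
$$\|A\|\le7+6\log\frac{\|g\|_H^2}{4\|g\|^2}.$$

*Proof.* **Step 1: the knots.** Let $\Pi_k$ denote linear interpolation at $0,1,t_1,\dots,t_k$, so that $\Pi_0=0$ on $\mathbb B_0$. Recursively put
$$\rho_k=\|g-\Pi_{k-1}g\|,$$
and let $t_k$ be the smallest point at which this maximum is attained. If $\rho_k=0$, stop; all sums below then run over the knots already chosen. Put $\tau=t_1$.

Let $\Lambda_k,\kappa_k,c_k,E_k,Z_k$ belong to the tent with peak $t_k$ whose endpoints are the two neighbouring earlier knots. Then $\Pi_ku-\Pi_{k-1}u=Z_k(u)E_k$. For $j<k$, the function $E_j$ is affine on the support of $E_k$. Hence the $E_k$ are orthonormal and $Z_k(E_j)=\delta_{jk}$.

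Put $a_k=Z_k(g)$. By the choice of $t_k$,
$$a_k^2=\kappa_k\rho_k^2\ge4\rho_k^2 .$$
If the construction does not stop, Bessel's inequality gives $\rho_k\to0$. In either case $g=\sum a_kE_k$, both uniformly and in $H$, and $\sum a_k^2=\|g\|_H^2$. The choice of $t_k$ and (2) also give the key estimate
$$\rho_k\,|a_kZ_k(u)|=a_k^2\,|c_k(u)|\le2a_k^2\|u\|.\tag{3}$$

**Step 2: the operator and its norm.** Let $\nu_0=0$ and $\nu_k=(a_1^2+\dots+a_k^2)^{1/2}$. For $j\ge1$ put
$$D_j=\sum_{k>j}\frac{a_kE_k}{\nu_{k-1}\nu_k}.$$
This series converges in $H$, hence uniformly. Define
$$Au=u-\sum_{k\ge1}\Big(1-\frac{\nu_{k-1}}{\nu_k}\Big)Z_k(u)E_k-\sum_{j\ge1}a_jZ_j(u)D_j.\tag{4}$$

Interpolation does not increase the supremum norm. Therefore, for $K>j$,
$$\Big\|\sum_{j<k\le K}a_kE_k\Big\|=\|\Pi_K(g-\Pi_jg)\|\le\|g-\Pi_{j-1}g\|+|c_j(g)|=2\rho_j.$$
The weights $1/(\nu_{k-1}\nu_k)$, $k>j$, are positive, decreasing and at most $\nu_j^{-2}$. Summation by parts gives $\|D_j\|\le2\rho_j/\nu_j^2$.

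By (3), the $j$th term of the second series in (4) has norm at most $4\|u\|a_j^2/\nu_j^2$. Since $1-\nu_{k-1}/\nu_k\le a_k^2/\nu_k^2$, the $k$th term of the first series has norm at most $2\|u\|a_k^2/\nu_k^2$. Finally, $a_1^2\ge4\|g\|^2$, so
$$\sum_{k\ge1}\frac{a_k^2}{\nu_k^2}\le1+\sum_{k\ge2}\log\frac{\nu_k^2}{\nu_{k-1}^2}\le1+\log\frac{\|g\|_H^2}{4\|g\|^2}.$$
Thus (4) converges in operator norm and the stated bound holds. Also $Au-u$ is always continuous.

**Step 3: the kernel.** Apply the bounded functionals $Z_k$ to (4). This gives $Z_1(Au)=0$, which means $Au(\tau)=0$. For $k\ge2$ it gives
$$Z_k(Au)=\frac{\nu_{k-1}}{\nu_k}Z_k(u)-\frac{a_k}{\nu_{k-1}\nu_k}\sum_{j<k}a_jZ_j(u).\tag{5}$$
If $Au=0$ and $Z_1(u)=0$, induction in (5) shows that all $Z_k(u)$ vanish. Then $u=Au=0$ by (4). So the kernel has dimension at most one.

**Step 4: the action on $H_0$.** For $k\ge2$ put
$$\tilde E_k=\frac{\nu_{k-1}}{\nu_k}E_k-\frac{a_k}{\nu_k}\,\frac{\Pi_{k-1}g}{\nu_{k-1}}.$$
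The pair $(\Pi_kg/\nu_k,\tilde E_k)$ is a rotation of the pair $(\Pi_{k-1}g/\nu_{k-1},E_k)$. By induction, $\tilde E_2,\dots,\tilde E_k,\Pi_kg/\nu_k$ form an orthonormal basis of $\operatorname{span}(E_1,\dots,E_k)$.

Since $\Pi_kg\to g$ in $H$, we may pass to the limit in Parseval's identity. It follows that $g/\|g\|_H,\tilde E_2,\tilde E_3,\dots$ form an orthonormal basis of the closed span $\mathcal E$ of the $E_k$.

For $h\in H_0$ we have
$$Ah=\Big(h-\sum_{k\ge1}\langle h,E_k\rangle E_k\Big)+\sum_{k\ge2}\langle h,\tilde E_k\rangle E_k.\tag{6}$$
Indeed, both sides are continuous linear maps from $H_0$ to $\mathbb B$. Both fix every $h\perp\mathcal E$, and both send $E_j$ to $(\nu_{j-1}/\nu_j)E_j-a_jD_j$.

By (6), $Ag=0$, and $A$ maps $H_0\ominus\operatorname{span}(g)$ isometrically onto $H_0\ominus\operatorname{span}(E_1)=H\cap\mathbb B^\tau$. With Step 3, this proves the lemma. ∎

### 3.3. Removing the constraint at $\tau$

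**Lemma 2.** *For $0<\tau\le1$ there is an injective linear map $S_\tau:\mathbb B^\tau\to\mathbb B$ that preserves continuity and has $\|S_\tau\|\le15$. If $\tau<1$, it takes values in $\mathbb B_0$ and maps $H\cap\mathbb B^\tau$ isometrically onto $H_0$. If $\tau=1$, it maps $H_0$ isometrically onto $H$.*

*Proof.* We reuse the notation of Section 3.1 for a new family of tents. For $j\ge1$, let $\Lambda_j$ have support $[0,2^{1-j}\tau]$ and peak $2^{-j}\tau$, so that $\kappa_j=2^{j+1}/\tau$. If $\tau<1$, let $E_0$ be the normalized tent on $[0,1]$ with peak $\tau$. If $\tau=1$, let $E_0(t)=t$. In both cases $E_0,E_1,\dots$ are orthonormal and $\|E_0\|\le\sqrt\tau$. Define
$$S_\tau u=u+\sum_{j\ge1}Z_j(u)(E_{j-1}-E_j).\tag{7}$$
At each point only finitely many terms are nonzero.

We have $\sum_{j\ge1}\Lambda_j\le2$. To see this, take $0<t<\tau$ and choose $j$ with $x=2^jt/\tau\in[1,2)$. Then $\Lambda_j(t)=2-x$, the later tents vanish at $t$, and the earlier ones contribute at most $x/2+x/4+\dots=x$.

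By (2),
$$|Z_j(u)E_j|\le2\|u\|\Lambda_j,\qquad |Z_{j+1}(u)E_j|\le2\sqrt2\,\|u\|\Lambda_j\quad(j\ge1),\qquad |Z_1(u)E_0|\le4\|u\|.$$
Hence $\|S_\tau\|\le9+4\sqrt2<15$. If $u$ is continuous, then $c_j(u)\to0$. The series then converges uniformly, so $S_\tau u$ is continuous.

For $u\in\mathbb B^\tau$ we have
$$S_\tau u(\tau)=Z_1(u)E_0(\tau),\qquad Z_j(S_\tau u)=Z_{j+1}(u)\quad(j\ge1).$$
Thus $S_\tau u=0$ forces all $Z_j(u)=0$, and then $u=0$.

On $H\cap\mathbb B^\tau$, the map $S_\tau$ sends $E_j$ to $E_{j-1}$ for $j\ge1$ and fixes everything orthogonal to these $E_j$. It is therefore an isometry onto $(H\cap\mathbb B^\tau)\oplus\operatorname{span}(E_0)$. This space is $H_0$ if $\tau<1$ and $H$ if $\tau=1$. ∎

### 3.4. The map $T$

Recall that a coisometry is a linear map that sends the orthogonal complement of its kernel isometrically onto the target space. Equivalently, its adjoint is an isometry. Products of coisometries are coisometries.

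For $0\ne g\in H_0$ let $Q_g=S_\tau A$, with $A$ and $\tau$ from Lemma 1. This is a bounded map of $\mathbb B_0$ into itself. It preserves continuity, has kernel $\operatorname{span}(g)$, and restricts to a coisometry of $H_0$.

Let $g_1,\dots,g_p$ be a basis of $N$. Define
$$Q^{(0)}=\mathrm{Id},\qquad Q^{(j)}=Q_{\,Q^{(j-1)}g_j}\,Q^{(j-1)},\qquad T=S_1Q^{(p)}.$$
By induction, $Q^{(j-1)}g_j\neq0$ and $\ker Q^{(j)}=\operatorname{span}(g_1,\dots,g_j)$. This proves properties 1 and 2 and the first half of property 3. For $p=1$ we have $T=S_1S_\tau A$, which gives (1).

Now use the Lévy–Ciesielski expansion $B=\sum\gamma_jh_j$. Here the $h_j$ form an orthonormal basis of $H_0$, the $\gamma_j$ are i.i.d. standard normal, and the series converges uniformly almost surely. Write
$$B[h]=\sum_j\gamma_j\langle h_j,h\rangle=\int h'\,dB\qquad(h\in H_0).$$
Let $k_t(x)=\min(x,t)$, so that $\langle h,k_t\rangle=h(t)$. Let $T^*:H\to H_0$ be the adjoint of $T|_{H_0}$. Since $T$ is bounded in the supremum norm,
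$$TB(t)=\sum_j\gamma_j\,Th_j(t)=B[T^*k_t].$$
As $T^*$ is an isometry, $TB$ is a continuous centred Gaussian process with covariance $\langle k_t,k_{t'}\rangle=\min(t,t')$. This completes property 3.

### 3.5. Approximating a given $W^\circ$

Let $\Pi$ be linear interpolation on the grid $\{j/K\}$, with $K$ so large that $\mathbb E\|W-\Pi W\|<\varepsilon/3$. For $1\le j\le K$ put
$$y_j=\sqrt K\,(k_{j/K}-k_{(j-1)/K}),\qquad z_j=\sqrt K\,T(\ell_{j/K}-\ell_{(j-1)/K}).$$
Each of these two families is orthonormal in $H$.

Let $\Pi'$ be interpolation on a refinement of the grid. On $H$ it is the orthogonal projection onto a finite-dimensional space $V$ containing the $y_j$. If the refinement is fine enough, Gram–Schmidt applied to the $\Pi'z_j$ gives orthonormal $\bar z_j\in V$ with $\sum_j\|\bar z_j-z_j\|_H<\varepsilon/3$.

Choose an orthogonal map $O$ of $V$ with $O\bar z_j=y_j$, and set
$$T_\varepsilon=(\mathrm{Id}-\Pi'+O\Pi')\,T.$$
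The first factor is a bounded bijection of $\mathbb B$, preserves continuity, and is unitary on $H$. So $T_\varepsilon$ has properties 1–3.

The normalized increments of $T_\varepsilon B$ and $W^\circ$ on the coarse grid are $B[T^*\bar z_j]$ and $B[T^*z_j]$, respectively. Hence $\mathbb E\|\Pi T_\varepsilon B-\Pi W^\circ\|<\varepsilon/3$. Both processes are Brownian motions, so each is within $\varepsilon/3$ of its interpolant in mean. The triangle inequality finishes the proof. ∎

## 4. Proof of Theorem 1

By (I), $\int|f'|\le\sqrt{I_f}$. Hence $f$ is uniformly continuous and vanishes at $\pm\infty$. Put
$$g(t)=-\int_0^t\psi(F^{-1}(x))\,dx.$$
Then $g\in H_0$, $f=g\circ F$, $\|g\|_H^2=I_f$ and $\|g\|=\|f\|$. Take $T$ from Theorem 2 with $N=\operatorname{span}(g)$.

Let $u_n=v_n\circ F^{-1}$. Under the hypothesis this is the uniform empirical process. Since $Tg=0$,
$$\|\tilde w_n-Tu_n\|\le\|T\|\,\|\xi_n\|,$$
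whatever the size of $R_n$.

**Part 1.** Donsker's theorem and the continuous mapping theorem give $Tu_n\Rightarrow TB$, which is a standard Brownian motion.

**Part 2.** By the Komlós–Major–Tusnády theorem [13], a copy of $u_n$ can be coupled with a Brownian bridge $B_n$ so that
$$\mathbb P\big(\sqrt n\,\|u_n-B_n\|>C_1\log n+x\big)\le C_2e^{-C_3x}\qquad(x>0),$$
with absolute positive constants. Take $x=(\log n)/C_3$. Outside an event of probability at most $C_2/n$, we get $\|Tu_n-TB_n\|\le C\|T\|\log n/\sqrt n$. The reflection principle gives $\mathbb P(z<\|W\|\le z+\delta)\le2\delta$ for all $z$ and $\delta>0$. Combining these bounds with the bound on $\|\tilde w_n-Tu_n\|$ and with (1) proves part 2.

**Part 3.** The alternatives are contiguous to the hypothesis, and under them $u_n\Rightarrow B+G$, where $G(t)=\int_0^t\eta\circ F^{-1}$ belongs to $H_0$ [14, Section 3.10]. Contiguity preserves $\|\xi_n\|=o_p(1)$. Hence $\tilde w_n\Rightarrow TB+TG$. Put $h_\eta=TG$. Properties 2 and 3 of $T$ give
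$$\|TG\|_H^2=\|G\|_H^2-\langle G,g\rangle^2/I_f,$$
which is the stated formula. ∎

**Unknown scale.** For standardized residuals the expansion has an extra term $R_n'\,xf(x)$; see [3, Theorem 2]. If $\int(1+x^2)\psi^2dF<\infty$, then $xf(x)=g_2(F(x))$ for some $g_2\in H_0$. Taking $N=\operatorname{span}(g,g_2)$, the same proof gives the Brownian limit on all of $[0,1]$. This removes the truncation in [3] and the tail conditions in [1, Remark 4.2].

**Comparison of power.** By [1, (2.4)], the limit of the Khmaladze–Koul process has the form $W^\circ$ of Theorem 2. Let $p_\varepsilon$ be the probability that exactly one of $\|T_\varepsilon B\|$ and $\|W^\circ\|$ exceeds $z_\alpha$. Then $p_\varepsilon\to0$ as $\varepsilon\to0$. By the Cameron–Martin formula and Cauchy–Schwarz, the limiting powers of the two tests differ by at most $p_\varepsilon^{1/2}\exp(\frac12\int\eta^2dF)$. For each fixed $\varepsilon$, the test based on $T_\varepsilon$ needs only (I) and (E).

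## 5. Proof of Theorem 3

We condition on the design. Put $r=\lfloor d/4\rfloor$. Hölder classes are nested up to a change of radius, so we may assume $d/4<s\le r+1$. Constants $C$ depend only on $F,d,s,L$, and $|\cdot|$ denotes the Euclidean norm.

### 5.1. The statistic

Let $\sigma^2=\int x^2dF$ and $\vartheta(M)=\int_{|x|>M}x^2dF$. For $n\ge3$ set
$$J=\big\lceil(n/\log n)^{1/d}\big\rceil,\quad M=(\log n)^{1/8},\quad \omega_n=(\log n)^{-1/2}+\vartheta(M),\quad b=\min(1,\omega_n^{1/10}).$$
Then $\omega_n\to0$ and $b\to0$.

Partition $[0,1]^d$ into $J^d$ equal cubes. In each cube, fit a polynomial of degree at most $r$ by least squares. The fitted values are $PY$, where $P$ is an orthogonal projection of $\mathbb R^n$. It has one diagonal block $P_c$ for each cube $c$, of rank at most $q=\binom{r+d}{d}$. No invertibility of a design matrix is needed.

The residual vector is $\hat e=Y-PY=e^\circ+\beta$, where
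$$e^\circ=e-Pe,\qquad\beta=(\mathrm{Id}-P)\big(m(X_i)\big)_{i\le n}.$$
Taylor's theorem gives $|\beta|^2\le CnJ^{-2s}$.

Let $\Phi_b$ and $\phi_b$ be the distribution function and density of $N(0,b^2)$. Let
$$G_i(x)=\mathbb E\,\Phi_b(x-e_i^\circ),$$
computed under the hypothesis. This depends only on $F$ and the design. Define
$$v_n^*(x)=n^{-1/2}\sum_{i=1}^n\big[\Phi_b(x-\hat e_i)-G_i(x)+\hat e_i\,G_i'(x)\big].\tag{8}$$
Subtracting $G_i$ removes the bias caused by noise in the fit. The last term removes the first-order effect of $\beta$.

### 5.2. Decomposition and bias

Let $\|h\|_*^2=\int_{\mathbb R}(h^2+h'^2)$. This is a translation-invariant Hilbert norm, and $\|h\|\le\|h\|_*$. Both $\|\phi_b\|_*$ and $\|\phi_b'\|_*$ are at most $\lambda=Cb^{-5/2}$. Put $f_b=f*\phi_b$ and
$$\mathcal D_n=v_n^*-v_n*\phi_b-f_b\,n^{-1/2}\sum_ie_i .$$

Since $\mathbb E\hat e_i=\beta_i$,
$$\mathbb E\mathcal D_n(x)=n^{-1/2}\sum_i\big[G_i(x-\beta_i)-G_i(x)+\beta_iG_i'(x)\big].$$
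As $\|G_i''\|\le\lambda$, it follows that
$$\|\mathbb E\mathcal D_n\|\le\lambda|\beta|^2/\sqrt n.\tag{9}$$

Let $\Delta=e-\hat e=Pe-\beta$. Taylor's formula in the norm $\|\cdot\|_*$ gives
$$\Phi_b(\cdot-\hat e_i)-\Phi_b(\cdot-e_i)=\Delta_i\phi_b(\cdot-e_i)+\varrho_i,\qquad\|\varrho_i\|_*\le2\lambda\min(\Delta_i^2,|\Delta_i|).$$
The functions $\zeta_i=\phi_b(\cdot-e_i)-f_b$ are independent and centred, with $\|\zeta_i\|_*\le2\lambda$. Substituting in (8),
$$\mathcal D_n-\mathbb E\mathcal D_n=n^{-1/2}\sum_c(U_c-\mathbb EU_c),\qquad U_c=\sum_{i\in c}\big[\Delta_i\zeta_i+\hat e_i(G_i'-f_b)+\varrho_i\big].\tag{10}$$
Here $i\in c$ means $X_i\in c$. The $U_c$ are independent because $P$ is block diagonal.

### 5.3. The variance within a cube

Let $n_c$ be the number of design points in $c$. A subscript $c$ on a vector denotes its restriction to these points. We bound the three parts of $U_c$ in the norm $\|\cdot\|_*$.

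**First part.** With all indices in $c$,
$$\sum_i\Delta_i\zeta_i=\sum_iP_{ii}e_i\zeta_i+\sum_{i<j}P_{ij}(e_j\zeta_i+e_i\zeta_j)-\sum_i\beta_i\zeta_i .$$
The first sum has root mean square at most $2\lambda\sigma q$, because $\sum_i P_{ii}\le q$. The terms of the second sum are mutually orthogonal in mean square, and $\sum_{i,j}P_{ij}^2\le q$. The terms of the third sum are independent and centred. Hence
$$\mathbb E\Big\|\sum_{i\in c}\Delta_i\zeta_i\Big\|_*^2\le C\lambda^2(1+|\beta_c|^2).$$

**Second part.** After centring, this part equals $\sum_{i\in c}e_i^\circ(G_i'-f_b)$. The covariance matrix of $e^\circ$ is at most $\sigma^2\mathrm{Id}$. Also
$$\|G_i'-f_b\|_*\le\lambda\,\mathbb E|(Pe)_i|\le\lambda\sigma\sqrt{P_{ii}}.$$
So the mean square of the centred sum is at most $\lambda^2\sigma^4q$.

**Third part.** By the bound on $\varrho_i$ and Cauchy–Schwarz,
$$\Big\|\sum_{i\in c}\varrho_i\Big\|_*^2\le4\lambda^2\min\big(|\Delta_c|^4,\ n_c|\Delta_c|^2\big).$$
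Write $e=e'+e''$, where $e_i'$ is the centred version of $e_i1\{|e_i|\le M\}$. Then $\Delta_c=P_ce_c'+P_ce_c''-\beta_c$. By considering which of these three vectors is longest, we see that the minimum is at most
$$81|P_ce_c'|^4+9n_c|P_ce_c''|^2+81|\beta_c|^4.$$
For every unit vector $w$ we have $\mathbb E(w^\top e_c')^4\le3(2M)^4$. Therefore $\mathbb E|P_ce_c'|^4\le48q^2M^4$. Also $\mathbb E|P_ce_c''|^2\le q\,\vartheta(M)$.

Combining the three parts, and using $M\ge1$,
$$\mathbb E\|U_c-\mathbb EU_c\|_*^2\le C\lambda^2\big(M^4+n_c\vartheta(M)+|\beta_c|^4\big).\tag{11}$$

### 5.4. Conclusion

Variances of independent Hilbert-space variables add. Moreover $\sum_c n_c=n$ and $\sum_c|\beta_c|^4\le|\beta|^4$. So (9)–(11) give
$$\mathbb E\|\mathcal D_n\|^2\le Cb^{-5}\Big(\frac{M^4J^d}{n}+\vartheta(M)+nJ^{-4s}\Big)\le Cb^{-5}\omega_n\longrightarrow0 .$$
The second inequality uses $s>d/4$, which makes $nJ^{-4s}$ decay like a power of $n$. The bound is uniform in the design and in $m\in\Sigma(s,L)$.

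It remains to remove the smoothing. Uniform continuity of the density gives $\|f_b-f\|\to0$, and $n^{-1/2}\sum e_i=O_p(1)$. Finally,
$$\|v_n*\phi_b-v_n\|\le\sup_{|x-y|\le\sqrt b}|v_n(x)-v_n(y)|+2\|v_n\|\int_{|y|>\sqrt b}\phi_b(y)\,dy=o_p(1),$$
by asymptotic equicontinuity of the uniform empirical process and uniform continuity of $F$. These terms involve neither $m$ nor the design. ∎

**Proof of the corollary.** Condition (I) implies that $f$ is uniformly continuous. By Theorem 3, $v_n^*$ satisfies (E) along any sequence of designs and any sequence $m_n\in\Sigma(s,L)$. Apply Theorem 1 along each such sequence. The law of $\|W+h_\eta\|$ has no atoms, by the Cameron–Martin theorem, so the rejection probabilities converge as stated. ∎

## 6. Proof of Theorem 4

Fix $\theta>0$ and $\varepsilon\in(0,1)$, and put $\delta=\theta/\sqrt n$. Choose a smooth function $\varphi$ with compact support in $(0,1)^d$, with $0\le\varphi\le1$ and $\int\varphi^2\ge1-\varepsilon$. Partition $[0,1]^d$ into $J^d$ equal cubes, where now $J=\lceil(n/\varepsilon)^{1/d}\rceil$. Let $\varphi_c$ be $\varphi$ translated and dilated to the cube $c$. For independent uniform signs $\varsigma_c$, put
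$$m_\varsigma=\sqrt\delta\sum_c\varsigma_c\varphi_c .$$
These functions lie in $\Sigma(s,L_n)$ with $L_n=O(\sqrt\delta J^s)=O(n^{s/d-1/4})$.

Let $\bar P$ be the mixture over $\varsigma$ of the corresponding null laws. In either case of the theorem, $\limsup_n\mathbb E_{\bar P}\chi_n\le\alpha$. Let $Q$ be the law under the alternative, and let $\mathcal L=d\bar P/dQ$.

Write $p_{\mu,v}$ for the $N(\mu,v)$ density. Completing the square gives
$$\int\frac{p_{\mu,1}\,p_{\mu',1}}{p_{0,1+\delta}}=\frac{1+\delta}{\sqrt{1+2\delta}}\exp\Big(\frac{2(1+\delta)\mu\mu'-\delta(\mu^2+\mu'^2)}{2(1+2\delta)}\Big).$$
Put $V_c=\sum_i\varphi_c(X_i)^2$ and $V=\sum_cV_c\le n$. Multiply over the observations and average over two independent sign vectors. This yields
$$\mathbb E_Q[\mathcal L^2\mid X]=\Big(1+\frac{\delta^2}{1+2\delta}\Big)^{n/2}\exp\Big(-\frac{\delta^2V}{1+2\delta}\Big)\prod_c\cosh\frac{(1+\delta)\delta V_c}{1+2\delta}.$$

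Let $K$ be the number of ordered pairs $i\ne j$ with $X_i$ and $X_j$ in the same cube. Then $\sum_cV_c^2\le V+K$. Using $\log\cosh x\le x^2/2$, we obtain
$$\log\mathbb E_Q[\mathcal L^2\mid X]\le\tfrac12\delta^2(n-V+K)+2n\delta^3 .$$
We have $\mathbb E(n-V)\le n\varepsilon$ and $\mathbb EK\le n^2/J^d\le n\varepsilon$. The design has the same law under $\bar P$ and $Q$. So Jensen's inequality, applied conditionally on $X$, gives
$$\mathrm{KL}(\bar P,Q)\le\mathbb E\log\mathbb E_Q[\mathcal L^2\mid X]\le\theta^2\varepsilon+2\theta^3/\sqrt n .$$
By Pinsker's inequality, $\limsup_n\mathbb E_Q\chi_n\le\alpha+\theta\sqrt{\varepsilon/2}$. Now let $\varepsilon\to0$. ∎

## References

1. E. V. Khmaladze and H. L. Koul. Goodness-of-fit problem for errors in nonparametric regression: distribution free approach. *Ann. Statist.* 37 (2009); arXiv:0909.0170.
2. E. V. Khmaladze. Martingale approach in the theory of goodness-of-fit tests. *Theory Probab. Appl.* 26 (1981).
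3. J. Chown, N. Bissantz and H. Dette. Goodness-of-fit testing the error distribution in multivariate indirect regression. arXiv:1812.02409.
4. E. V. Khmaladze. Unitary transformations, empirical processes and distribution free testing. *Bernoulli* 22 (2016); arXiv:1601.01426.
5. U. U. Müller, A. Schick and W. Wefelmeyer. Estimating the error distribution function in nonparametric regression with multivariate covariates. *Statist. Probab. Lett.* 79 (2009).
6. J. Chown and U. U. Müller. Efficiently estimating the error distribution in nonparametric regression with responses missing at random. arXiv:1610.08360.
7. L. Wang, L. D. Brown, T. T. Cai and M. Levine. Effect of mean on variance function estimation in nonparametric regression. *Ann. Statist.* 36 (2008).
8. J. Robins, L. Li, E. Tchetgen and A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.
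9. Y. Shen, C. Gao, D. Witten and F. Han. Optimal estimation of variance in nonparametric regression with random design. *Ann. Statist.* 48 (2020); arXiv:1902.10822.
10. P. M. Aronow and P. Lopatto. Nearly-minimax variance estimation under rough random design. arXiv:2607.13170.
11. R. L. Brown, J. Durbin and J. M. Evans. Techniques for testing the constancy of regression relationships over time. *J. Roy. Statist. Soc. B* 37 (1975).
12. U. Ramer, *Computer Graphics and Image Processing* 1 (1972); D. Douglas and T. Peucker, *The Canadian Cartographer* 10 (1973).
13. J. Komlós, P. Major and G. Tusnády. An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* 32 (1975).
14. A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes.* Springer, 1996.
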